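\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Mb}{\overline{M}{}^{n}[4\rho]}

\title{\uppercase{Parallel mean curvature tori and other closed surfaces in} $\mathbb{C}P^{n}$ \uppercase{and} $\mathbb{C}H^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed surface of any genus with non-zero parallel mean curvature vector that lies fully in $\mathbb{C}P^{n}$ or $\mathbb{C}H^{n}$, $n\geq4$, is totally real, and so is a two-sphere with such a vector in any dimension. We classify the totally real closed surfaces, and thereby the parallel mean curvature tori that are full in dimension $n\neq3$. In $\mathbb{C}H^{3}$ we construct complete full examples that are not totally real.
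\end{abstract}

\section{Introduction}
By a theorem of Chen \cite{chen} and Yau \cite{yau}, a surface with non-zero parallel mean curvature vector in a real space form is minimal in a totally umbilical hypersurface, or has constant mean curvature (cmc) in a three-dimensional totally umbilical submanifold. In a non-flat complex space form, the first question is whether such a surface is totally real. Kenmotsu \cite{ken1} proved that parallel mean curvature tori in $\mathbb{C}P^{2}$ and $\mathbb{C}H^{2}$ are totally real and flat. He later determined the complete surfaces in these two planes \cite{ken2}, and Hirakawa \cite{hirakawa} had shown that there are no spheres among them.

In this paper we pass to higher dimensions. An immersion into $\mathbb{C}P^{n}$ or $\mathbb{C}H^{n}$ is called \emph{full} if its image lies in no proper totally geodesic complex submanifold. Our main result, Theorem 4.4, is that a full immersion of a closed surface with non-zero parallel mean curvature vector is totally real in each of the following cases:
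\begin{itemize}
\item $n\geq4$, and the genus is arbitrary;
\item the surface is a sphere, and $n$ is arbitrary.
\end{itemize}
Together with \cite{ken1}, this covers the tori for every $n\neq3$. Theorem 4.5 then lists all these surfaces. The flatness in Kenmotsu's theorem does not extend, since the list contains all cmc tori of three-dimensional real space forms that are not minimal; see Bobenko \cite{bobenko} for these tori.

We do not settle the case of closed surfaces of positive genus that are full in dimension three. Theorem 5.1 shows that no local argument can prove total reality there: it gives complete full surfaces in $\mathbb{C}H^{3}$ with parallel mean curvature vector and non-constant Kaehler angle.

The closest earlier work for $n\geq3$ is that of Fetcu \cite{fetcu}. He found a holomorphic quadratic differential, and proved that a parallel mean curvature surface is pseudo-umbilical or lies in complex dimension at most five; see also Ferreira and Tribuzy \cite{fertri}. He also proved that spheres \emph{of constant Kaehler angle} are pseudo-umbilical. We lower five to the optimal value four, and remove the hypothesis on the angle. Pseudo-umbilical surfaces with non-zero parallel mean curvature vector are totally real by Sato \cite{sato}, and totally real spheres were treated by Chen and Ogiue \cite{chenogiue}. Results under biharmonicity or pinching hypotheses are given by Fetcu and Pinheiro \cite{fetpin} and Fetcu and Nardulli \cite{fetnar}.

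As in \cite{ken1}, we use the fact that holomorphic differentials on a torus have constant coefficients. The second quadratic differential used there is special to $n=2$. Its place is taken by a holomorphic differential of degree eight (Lemma 2.3), whose argument is four times that of the Hopf differential of the mean curvature vector. The other new tool is Lemma 2.2, which controls the zeros of this Hopf differential.

\section{Preliminaries}
Let $\Mb$, $\rho\neq0$, be $\mathbb{C}P^{n}$ or $\mathbb{C}H^{n}$ with holomorphic sectional curvature $4\rho$. With $\omega(X,Y)=\la JX,Y\ra$, its curvature tensor is
$$
\overline R(X,Y)Z=\rho\{\la Y,Z\ra X-\la X,Z\ra Y+\omega(Y,Z)JX-\omega(X,Z)JY-2\omega(X,Y)JZ\}.
$$
It is the base of the Hopf fibration of $\{y\in\mathbb{C}^{n+1}\mid (y,y)=1/\rho\}$, where $(y,y)=\sum_{j=0}^n\varepsilon_j|y_j|^2$, $\varepsilon_0=\operatorname{sign}\rho$, and $\varepsilon_j=1$ for $j\geq1$.

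Let $M$ be a connected oriented surface and $x:M\to\Mb$ an isometric immersion with non-zero parallel mean curvature vector $H$. We rescale the ambient metric so that $|H|=1$. Let $\nabla$ be the connection of $x^*T\overline M$. If $y$ is a local lift of $x$, and a vector field $\xi$ along $x$ is identified with its horizontal lift at $y$, then
\begin{equation}\label{hopf}
d_X\xi-\rho\la d_Xy,Jy\ra J\xi=\nabla_X\xi-\rho\la X,\xi\ra y-\rho\,\omega(X,\xi)Jy .
\end{equation}

We extend $\la\ ,\ \ra$, $\omega$, $J$ and the second fundamental form $\sigma$ complex linearly. Write the metric as $2\lambda|dz|^2$, where $z=u+iv$, and put $e=x_*\partial_z$, $s=\sigma(e,e)$ and $q=\la s,H\ra$. Then
\begin{equation}\label{gw}
\nabla_ze=\frac{\lambda_z}{\lambda}e+s,\qquad \nabla_{\bar z}e=\lambda H,\qquad \nabla_zH=-e-\frac q\lambda\bar e .
\end{equation}
The immersion is pseudo-umbilical if and only if $q\equiv0$. Applying $\nabla_{\bar z}$ to the last equation gives a system $x_{zz\bar z\bar z}=F$, where $F$ is an analytic function of the $3$-jet of $x$. Hence $x$ is real analytic in $(u,v)$ by \cite{morrey}.

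Define real functions $C,m,\nu$ and complex functions $t,\varphi,\psi,\beta$ by
\begin{gather*}
\omega(e,\bar e)=i\lambda C,\qquad \la s,\bar s\ra=\lambda^2m,\qquad \omega(s,\bar s)=i\lambda^2\nu,\\
t=\omega(H,e),\qquad \varphi=\omega(s,e),\qquad \psi=\omega(H,s),\qquad \lambda\beta=\omega(s,\bar e).
\end{gather*}
Here $C$ is the cosine of the Kaehler angle, so $x$ is totally real if and only if $C\equiv0$. The forms $t\,dz$ and $q\,dz^2$ are defined on all of $M$. The tangential parts of $Je$ and $JH$ are $iCe$ and $(\bar te+t\bar e)/\lambda$. Computing $\overline R(\bar e,e)e$ and $\overline R(e,\bar e)H$ from \eqref{gw}, we obtain the equations of Gauss, Codazzi and Ricci:
\begin{align}
&K=-\lambda^{-1}(\log\lambda)_{z\bar z}=1+\rho(1+3C^2)-m,\label{gauss}\\
&\nabla_{\bar z}s=3i\rho\lambda C\,Je+\lambda(3\rho C^2-m)e-q\bar e,\label{codazzi}\\
&q\bar s-\bar qs=\rho\lambda\{tJ\bar e-\bar tJe-2i\lambda C\,JH+3iC(\bar te+t\bar e)\}.\label{ricci}
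\end{align}
Differentiating the definitions by means of \eqref{gw}--\eqref{codazzi} gives
\begin{align}
&t_{\bar z}=i\lambda C, && q_{\bar z}=-3i\rho\lambda Ct,\label{tq}\\
&\psi=t_z-t\lambda_z/\lambda-iqC, && \beta=t+iC_z,\label{pb}\\
&\varphi_{\bar z}=\lambda(iqC-\psi), && \beta_{\bar z}=i\lambda\{\nu-C(1+4\rho-K)\}.\label{fb}
\end{align}
Pairing \eqref{ricci} with $e$, $H$ and $s$ by $\omega$ gives
\begin{align}
&\bar q\varphi-\lambda q\bar\beta=\rho\lambda^2(1-3C^2)t,\label{r1}\\
&\Im(\bar q\psi)=\rho\lambda C(\lambda-3|t|^2),\label{r2}\\
&\lambda q(\nu+2\rho C)=3\rho C(\bar t\varphi+\lambda t\beta).\label{r3}
\end{align}
By \eqref{pb}, equation \eqref{r2} can be written as
\begin{equation}\label{r2b}
\Im\big(\bar q\,(t_z-t\lambda_z/\lambda)\big)=C\,(|q|^2+\rho\lambda^2-3\rho\lambda|t|^2).
\end{equation}
The following facts are due to Fetcu \cite{fetcu} and Sato \cite{sato}.

\begin{lemma}
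Put $Q=q+\frac32\rho t^2$. Then $Q\,dz^2$ is holomorphic. If $q\equiv0$, then $t\equiv0$. If $t\equiv0$, then $C\equiv0$.
\end{lemma}
\begin{proof}
The first and last assertions follow from \eqref{tq}. If $q\equiv0$, then $Ct=0$ by \eqref{tq}, so $t=0$ by \eqref{r1}.
\end{proof}

\begin{lemma}
If $t\not\equiv0$, then $t$ and $q$ have no common zero.
\end{lemma}
\begin{proof}
Suppose that both vanish at $z=0$, and arrange $\lambda(0)=1$. We expand all functions as power series in $z$ and $\bar z$. Let $j\geq1$ and $k\geq1$ be the orders of $t$ and $q$; the latter is finite by Lemma 2.1. By \eqref{r2b}, $C$ has order at least $j+k-1$. Hence, by \eqref{tq}, the leading terms of $t$ and $q$ are holomorphic, say $t_0z^j$ and $q_0z^k$. By \eqref{r2b} again, the part of $C$ of degree $j+k-1$ is
$$
C_0=\frac j\rho\,\Im(t_0\bar q_0z^{j-1}\bar z^k).
$$

Put $\bar z=0$ in the series. The conjugates of \eqref{tq} show that $\bar t$ and $\bar q$ become $O(z^{j+1})$. Since $\bar\beta=\bar t-iC_{\bar z}$, equation \eqref{r1} becomes
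$$
iqC_{\bar z}=\rho t_0z^j+O(z^{j+1}).
$$
The left side has order at least $j+2k-2$. Therefore $k=1$, and the monomial $z^{j-1}\bar z$ occurs in $C_0$ with a non-zero coefficient.

By \eqref{tq}--\eqref{fb}, we have $C_{z\bar z}=\lambda\{\nu-C(2+4\rho-K)\}$. By \eqref{r3}, $\nu+2\rho C$ has order at least $2j-1\geq j$. So $C_{z\bar z}$ has order at least $j$, and $C_0$, which has degree $j$, is harmonic. This forces $j=1$.

Finally, put $z=0$ in the series. Now $C=t_0\bar q_0\bar z/(2i\rho)+O(\bar z^2)$, and \eqref{tq} gives
$$
t=\frac{t_0\bar q_0}{4\rho}\bar z^2+O(\bar z^3),\qquad q=O(\bar z^4),
$$
while $\bar q=\bar q_0\bar z+O(\bar z^2)$. Then \eqref{r1} gives $\varphi_{\bar z}(0)=t_0/4$. But \eqref{pb} and \eqref{fb} give $\varphi_{\bar z}(0)=-\psi(0)=-t_0$, a contradiction.
\end{proof}

For a complexified vector $X$, put $X^{\pm}=(X\mp iJX)/2$, so that $JX^\pm=\pm iX^\pm$. The symbol $\bar X^\pm$ stands for $(\bar X)^\pm$. Define
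$$
W_\pm=\lambda^{-1}\,e^\pm\wedge\bar e^\pm\wedge H^\pm\wedge s^\pm,\qquad \Theta=-q^2\la W_+,W_-\ra ,
$$
where $\la\ ,\ \ra$ is extended to $4$-vectors by the Gram determinant.

\begin{lemma}
The form $\Theta\,dz^8$ is holomorphic on $M$, and
\begin{equation}\label{pos}
\bar q^{\,4}\,\Theta=|q|^6\,|W_+|^2\geq0 .
\end{equation}
\end{lemma}
\begin{proof}
The functions $W_\pm$ transform like coefficients of $dz^2$, so $\Theta\,dz^8$ is well defined. By \eqref{ricci},
\begin{equation}\label{riccipm}
q\bar s^\pm-\bar qs^\pm=\rho\lambda\{i(3C\mp1)\bar t\,e^\pm+i(3C\pm1)t\,\bar e^\pm\pm2\lambda CH^\pm\}.
\end{equation}
By \eqref{gw} and \eqref{codazzi}, $\nabla_{\bar z}W_\pm=\lambda^{-1}e^\pm\wedge\bar s^\pm\wedge H^\pm\wedge s^\pm$. Hence $q\nabla_{\bar z}W_\pm=i\rho\lambda(3C\pm1)tW_\pm$, and \eqref{tq} gives
\begin{equation}\label{dW}
\nabla_{\bar z}(qW_\pm)=\pm i\rho\lambda t\,W_\pm .
\end{equation}
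It follows that $\Theta_{\bar z}=0$. Next, $\overline{W_+}=\lambda^{-1}\bar e^-\wedge e^-\wedge H^-\wedge\bar s^-$, so \eqref{riccipm} gives
\begin{equation}\label{conjW}
q\,\overline{W_+}=-\bar q\,W_- .
\end{equation}
Thus $\bar q\Theta=q^3|W_+|^2$, which proves \eqref{pos}.
\end{proof}

\begin{lemma}
Suppose that $x$ is full and $q\not\equiv0$. Then $n\leq4$, and $n=4$ if and only if $\Theta\not\equiv0$.
\end{lemma}
\begin{proof}
Let $V$ be the smallest $J$-invariant subspace containing the tangent plane and the image of $\sigma$. We work on a connected open set where $q\neq0$ and $\dim V$ is maximal. By \eqref{riccipm}, the $(1,0)$-part of $V$ is spanned by $e^+,\bar e^+,H^+,s^+$. So $\dim_{\mathbb C}V\leq4$, with equality if and only if $W_+\neq0$.

The derivatives of $e$, $\bar e$ and $H$, and also $\nabla_{\bar z}s$ and $\nabla_z\bar s$, lie in $V\otimes\mathbb{C}$ by \eqref{gw} and \eqref{codazzi}. Differentiating \eqref{ricci} shows the same for $\nabla_zs$ and $\nabla_{\bar z}\bar s$. Thus $V$ is parallel, and $\mathbb{C}y+V$ is a constant subspace of $\mathbb{C}^{n+1}$ by \eqref{hopf}. By analyticity and fullness, $n=\dim_{\mathbb C}V$. The last assertion follows from \eqref{pos}.
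\end{proof}

The bound is attained by any cmc surface in a small three-sphere of $\mathbb{R}P^4\subset\mathbb{C}P^4$ that is neither minimal nor totally umbilical in that sphere.

\begin{lemma}
Suppose that $n=4$ and $\Theta\not\equiv0$. In a coordinate $z$ for which $q$ is real and non-zero,
\begin{equation}\label{five}
\Im\,(\lambda t/q)_z=-5\lambda C .
\end{equation}
\end{lemma}
\begin{proof}
Put $U=qW_+$. By \eqref{conjW}, $\overline U=-qW_-$. Hence \eqref{dW} gives
$$
\nabla_{\bar z}U=i\rho(\lambda t/q)U,\qquad \nabla_zU=i\rho(\lambda\bar t/q)U,
$$
and so $\overline R(\bar e,e)U=2\rho\,\Im(\lambda t/q)_z\,U$. On vectors $\xi$ of type $(1,0)$,
$$
\overline R(\bar e,e)\xi=2\rho\{\la e,\xi\ra\bar e^+-\la\bar e,\xi\ra e^+-\lambda C\xi\}.
$$
Since $\la e,\bar e^+\ra=\lambda(1-C)/2$ and $\la\bar e,e^+\ra=\lambda(1+C)/2$, this operator has trace $-2(n+1)\rho\lambda C=-10\rho\lambda C$. It acts on $U$, which has top degree, by its trace. As $U\not\equiv0$, we obtain \eqref{five}.
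\end{proof}

\section{The case with $C=0$}
In this section we classify the closed totally real surfaces. There are three types.

\begin{itemize}
\item[(I)] Minimal surfaces of a geodesic sphere of $\Mb$ that are everywhere orthogonal to $JN$, where $N$ is the unit normal of the sphere.
\item[(II)] Cmc surfaces, with $H\neq0$, of a three-dimensional totally umbilical (possibly totally geodesic) submanifold of a totally geodesic $\mathbb{R}P^k$ or $\mathbb{R}H^k$ in $\Mb$, where $k=3$ or $4$.
\item[(III)] Flat tori given by a doubly periodic map
$$
x(z)=[\,r_0e^{if_0}:\dots:r_ke^{if_k}:0:\dots:0\,],\qquad f_j=\xi_jz+\bar\xi_j\bar z,\quad k\leq4 .
$$
Here the $\xi_j$ are distinct solutions of one equation
\begin{equation}\label{cubic}
\xi^2\bar\xi=(1+\rho)\xi+A\bar\xi-B\qquad(A,B\in\mathbb{C}),
\end{equation}
and the $r_j>0$ are such that $c_j=\varepsilon_jr_j^2$ satisfy
\begin{equation}\label{weights}
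\sum c_j=\frac1\rho,\qquad\sum c_j\xi_j=\sum c_j\xi_j^2=0,\qquad\sum c_j|\xi_j|^2=1 .
\end{equation}
\end{itemize}
Type (III) is written for the normalization $|H|=1$.

\begin{lemma}
If $C\equiv0$ and $t\not\equiv0$, then $M$ is flat. In a coordinate for which $t=1$, the functions $\lambda,q,\varphi,\psi,\beta,\nu,m$ and $\la s,s\ra$ are constant.
\end{lemma}
\begin{proof}
By \eqref{tq} and Lemma 2.1, $t$ and $q$ are holomorphic and not identically zero. Choose $z$ with $t=1$, and work where $q\neq0$. Then $\beta=1$ and $\psi=-\lambda_z/\lambda$, and \eqref{fb}--\eqref{r2} read
$$
\varphi_{\bar z}=\lambda_z,\qquad \bar q\varphi=\lambda q+\rho\lambda^2,\qquad \bar q\lambda_z=q\lambda_{\bar z}.
$$
Differentiating the second equation with respect to $\bar z$ and using all three, we find
$$
2\rho\lambda_{\bar z}=(q+\rho\lambda)\,\overline{q_z/q}.
$$
Differentiating this with respect to $z$ and using its conjugate, we find
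$$
2\rho\lambda_{z\bar z}=|q_z/q|^2\,\big(q+\tfrac12\bar q+\tfrac12\rho\lambda\big).
$$
The left side is real, so $|q_z|^2\,\Im q=0$ and $q$ is constant. Then $\lambda$ and $\varphi$ are constant, $\psi=0$, $m=1+\rho$, and $\nu=0$ by \eqref{r3}. The inner product of \eqref{ricci} with $s$ shows that $\la s,s\ra$ is constant.
\end{proof}

\begin{theorem}
A closed totally real surface in $\Mb$ with non-zero parallel mean curvature vector is congruent to one of type {\rm(I)}, {\rm(II)} or {\rm(III)}. It is of type {\rm(I)} if $q\equiv0$. Conversely, the surfaces of these types are totally real and have non-zero parallel mean curvature vector.
\end{theorem}
\begin{proof}
Since $C\equiv0$, the universal cover of $M$ has a horizontal lift $y$.

Suppose first that $q\equiv0$, so that $t\equiv0$. By \eqref{hopf} and \eqref{gw}, $o=y+H$ is constant, with $(y,o)=1/\rho$ and $(o,o)=1+1/\rho$. If $\rho<0$, the principal curvatures of geodesic spheres exceed $\sqrt{-\rho}$. At a point of $M$ farthest from a fixed point we therefore get $1=|H|>\sqrt{-\rho}$, so $(o,o)<0$. Hence, for either sign of $\rho$, $[o]$ is a point of $\Mb$, and $x(M)$ lies on a geodesic sphere centred at $[o]$. The geodesic with initial vector $H$ passes through $[o]$, so $H$ is normal to this sphere. Since $t=0$, the surface is of type (I).

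Suppose next that $t\equiv0$ and $q\not\equiv0$. By \eqref{pb}, \eqref{r1} and \eqref{r3}, we have $\beta=\psi=\varphi=\nu=0$. So $\omega$ vanishes on the real span $V_0$ of the tangent plane and the image of $\sigma$. Equation \eqref{ricci} becomes $q\bar s=\bar qs$. As in Lemma 2.4, on an open set $V_0$ has dimension $k\leq4$ and is parallel, and $\mathbb{R}y+V_0$ is constant by \eqref{hopf}. Thus $x(M)$ lies in a totally geodesic $\mathbb{R}P^k$ or $\mathbb{R}H^k$. It is not pseudo-umbilical, so it is of type (II) by the theorem of Chen and Yau quoted in the introduction.

Suppose finally that $t\not\equiv0$. By Lemma 3.1, $M$ is a flat torus, and we take a global coordinate with $\lambda=1$. Then $t$ and all the functions listed in that lemma are constant. Writing $J$ as multiplication by $i$ in $\mathbb{C}^{n+1}$, we get from \eqref{hopf} and \eqref{gw}
\begin{equation}\label{lin}
y_{z\bar z}=H-\rho y,\qquad H_z=-y_z-qy_{\bar z}+i\rho ty .
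\end{equation}
The periods of $M$ multiply $y$ by constant phases. So $y$ has a Fourier series $\sum a_\xi e^{i(\xi z+\bar\xi\bar z)}$, where $\xi$ runs over a translate of a lattice. By \eqref{lin}, each $\xi$ that occurs satisfies \eqref{cubic} with $A=q$ and $B=\rho t$. The solutions of \eqref{cubic} form a bounded set, so the series is finite.

By \eqref{hopf}--\eqref{ricci}, the derivatives of $y,e,\bar e,H,s,\bar s$ are combinations of these vectors and their images under $J$, with constant coefficients. All their inner products are constant. Hence the Hermitian product of any two partial derivatives of $y$ is constant. Each term of the Fourier series is a linear combination of partial derivatives of $y$ with constant coefficients, so the $a_\xi$ are mutually orthogonal. If $\rho<0$, one of them is timelike, because $(y,y)<0$, and the others are then spacelike. This gives the form (III). Conditions \eqref{weights} say that $y$ is a horizontal isometric lift, and $k\leq4$ by Lemma 2.4.

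We turn to the converse. The shape operator of a geodesic sphere is a non-zero constant multiple of the identity on $(JN)^\perp$. So in type (I), $H$ is a non-zero constant multiple of $N$ and is parallel; also $t=0$, whence $C=0$. The assertion for type (II) is standard. In type (III), \eqref{weights} makes $y$ horizontal and isometric, and \eqref{cubic} gives \eqref{lin} with $A,B$ in place of $q,\rho t$. Hence $H$ is parallel and $|H|=1$.
\end{proof}

\section{Parallel mean curvature tori}
Throughout this section $M$ is closed. In Lemmas 4.1--4.3 we assume that
\begin{equation}\label{ass}
n=4,\qquad \Theta\not\equiv0,\qquad C\not\equiv0,
\end{equation}
and we derive a contradiction. Note that $t\not\equiv0$ by Lemma 2.1.

\begin{lemma}
Under \eqref{ass}, $q$ has no zero. In particular, $M$ is a torus.
\end{lemma}
\begin{proof}
Suppose that $q$ vanishes at $z=0$. By Lemma 2.2, $t(0)\neq0$, so $3C(0)^2=1$ by \eqref{r1}. Hence $q_{\bar z}(0)\neq0$ by \eqref{tq}, and the linear part of $\bar q$ is $q_1z+q_2\bar z$ with $q_1\neq0$. Since $\Theta$ is holomorphic and divisible by $q^2$, its leading term is $cz^l$ with $c\neq0$ and $l\geq1$. By \eqref{pos}, the polynomial $cz^l(q_1z+q_2\bar z)^4$ is real valued. This is impossible, since it contains $z^{l+4}$ but not $\bar z^{l+4}$. Thus $q\,dz^2$ is nowhere zero, and the Euler characteristic of $M$ vanishes.
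\end{proof}

\begin{lemma}
Under \eqref{ass}, there is a global coordinate $z=u+iv$ on the universal cover $\mathbb{C}$ of $M$ in which $q$ and $\tau=-it$ are real functions of $u$ alone.
\end{lemma}
\begin{proof}
In a linear coordinate on $\mathbb{C}$, both $Q$ and $\Theta$ are constant, and $\Theta\neq0$. By \eqref{pos}, $q$ has constant argument, so after a rotation it is real. Consequently $\Im(t^2)$ is constant. We compute $q_z$ in two ways:
$$
-3\rho\,tt_z=q_z=\overline{q_{\bar z}}=3i\rho\lambda C\bar t=3\rho\,\bar t\,t_{\bar z}.
$$
So $t$ is constant along the integral curves of the vector field $t\partial_z+\bar t\partial_{\bar z}$. Therefore, if $t(z_0)\neq0$, then $t=t(z_0)$ on the whole straight line $z_0+\mathbb{R}\,t(z_0)$. Two such lines with different directions would meet at a point where $t$ has two values. Hence all these lines are parallel, and $t$ takes its values in one real line through $0$.

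The function $t$ is not constant, since $t_{\bar z}=i\lambda C\not\equiv0$. As $\Im(t^2)$ is constant, that line is the real or the imaginary axis. Replacing $z$ by $iz$ if necessary, which keeps $q$ real, we have $t=i\tau$ with $\tau$ real. The lines are then vertical, so $\tau$ and $q=Q+\frac32\rho\tau^2$ depend only on $u$.
\end{proof}

\begin{lemma}
No immersion of a closed surface satisfies \eqref{ass}.
\end{lemma}
\begin{proof}
We use the coordinate of Lemma 4.2, and let a prime denote $\frac12\partial_u$. By \eqref{tq},
$$
\tau'=\lambda C,\qquad q'=3\rho\lambda C\tau .
$$
Equations \eqref{r2b} and \eqref{five} become, respectively,
\begin{align}
q\lambda C-q\tau\lambda'/\lambda&=C(q^2+\rho\lambda^2-3\rho\lambda\tau^2),\label{e1}\\
q\lambda C+q\tau\lambda'/\lambda&=C(3\rho\lambda\tau^2-5q^2).\label{e2}
\end{align}
We add them and divide by $C\lambda^2$, which is non-zero on a dense set. We find that $a=q/\lambda$ satisfies $4a^2+2a=\rho$. So $a$ is a non-zero constant, and $\lambda$ and $C$ depend only on $u$. Put $r=\rho/a$. Then
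\begin{equation}\label{lam}
\lambda'/\lambda=q'/q=3rC\tau,\qquad \lambda K=-3r(C'\tau+\lambda C^2).
\end{equation}
Substituting in \eqref{e1} gives $\rho=a-a^2$. Together with $4a^2+2a=\rho$, this yields
\begin{equation}\label{vals}
a=-\frac15,\qquad \rho=-\frac6{25},\qquad r=\frac65 .
\end{equation}

By \eqref{pb} and \eqref{r1}, we may write $\beta=i\beta_0$, $\psi=i\psi_0$ and $\varphi=i\varphi_0$ with real functions of $u$. Equations \eqref{pb} and \eqref{r1}--\eqref{r3} become
\begin{gather*}
\beta_0=\tau+C',\qquad \frac{\varphi_0}\lambda+\beta_0=r(1-3C^2)\tau,\qquad \psi_0=rC(\lambda-3\tau^2),\\
\lambda\nu=-2\rho\lambda C+\frac{\lambda'}{\lambda}\Big(\frac{\varphi_0}{\lambda}-\beta_0\Big).
\end{gather*}
Differentiating the second equation, and using \eqref{fb} and the formula for $\nu$, we get
$$
r(1-3C^2)\lambda C-6rCC'\tau=a\lambda C-\psi_0-\frac{\lambda'}\lambda\beta_0-\lambda C(1+6\rho-K).
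$$
Now insert \eqref{lam} and the formulas for $\psi_0$ and $\beta_0$. The terms in $CC'\tau$, $C\tau^2$ and $\lambda C^3$ cancel, and what remains is
$$
(2r-a+1+6\rho)\,\lambda C=0 .
$$
By \eqref{vals}, the first factor equals $54/25$. Hence $C\equiv0$, contrary to \eqref{ass}.
\end{proof}

We can now prove the main result.

\begin{theorem}
Let $\rho\neq0$, and let $x:M\to\Mb$ be a full isometric immersion of a closed oriented surface with non-zero parallel mean curvature vector. Then $x$ is totally real in each of the following cases:
\begin{enumerate}
\item[\rm(1)] $n\geq4$;
\item[\rm(2)] $M$ is a sphere, in which case $x$ is also pseudo-umbilical;
\item[\rm(3)] $M$ is a torus and $n\neq3$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $q\equiv0$, then $C\equiv0$ by Lemma 2.1. Otherwise $n=4$ and $\Theta\not\equiv0$ by Lemma 2.4, and $C\equiv0$ by Lemma 4.3.

(2) On a sphere the holomorphic differential $Q\,dz^2$ vanishes, so $q=-\frac32\rho t^2$. The form $t\,dz$ has a zero, and $q$ vanishes there too. By Lemma 2.2, $t\equiv0$. Hence $q\equiv0$ and $C\equiv0$.

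(3) We have $n\geq2$ because $H\neq0$. For $n\geq4$ we apply (1). For $n=2$ we apply \cite[Theorem 4.4]{ken1}, which says that a torus with non-zero parallel mean curvature vector in a non-flat complex space form of complex dimension two is totally real and flat.
\end{proof}

Combining Theorems 3.2 and 4.4 with Lemma 2.4, we obtain the classification.

\begin{theorem}
Let $x$ be a full isometric immersion of a closed oriented surface $M$ into $\mathbb{C}P^n$ or $\mathbb{C}H^n$.
\begin{enumerate}
\item[\rm(1)] Suppose that $n\geq4$, or that $M$ is a torus and $n\neq3$. Then $x$ has non-zero parallel mean curvature vector if and only if, up to congruence and a rescaling of the ambient metric, it is of type {\rm(I)}, {\rm(II)} or {\rm(III)}.
\item[\rm(2)] Suppose that $n\geq5$, or that $M$ is a sphere. Then $x$ has non-zero parallel mean curvature vector if and only if it is of type {\rm(I)}.
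\end{enumerate}
\end{theorem}

\section{The case with $n=3$}
The last computation in Lemma 4.3 gives no contradiction when $a=-1/2$ and $\rho=-3/4$. These values do occur in dimension three. In this section we use the normalization $\rho=-1$ instead of $|H|=1$.

Write $\mathbb{C}^4=\mathbb{C}^2\oplus\mathbb{C}^{1,1}$, where the first coordinate of $\mathbb{C}^{1,1}$ is timelike. For $0<\kappa<3$, put
\begin{gather*}
P(u)=(1+3u^2)(3+u^2)-\kappa,\qquad \vartheta(u)=\int_0^u\frac{\sqrt{3\kappa}\;dw}{(3+w^2)\sqrt{P(w)}},\\
\gamma(u)=\sqrt{\frac{3+u^2}2}\,(\cosh\vartheta,\sinh\vartheta),\qquad f(v)=\frac1{\sqrt2}(\cos v,\sin v).
\end{gather*}
Then $y=(uf+if_v,\ \gamma)$ satisfies $(y,y)=-1$.

\begin{theorem}
For $0<\kappa<3$, the map $x_\kappa=[y]:\mathbb{R}\times\mathbb{R}/2\pi\mathbb{Z}\to\mathbb{C}H^3[-4]$ is a complete full immersion with parallel mean curvature vector, $|H|^2=4/3$, and
$$
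C^2=\frac{P(u)}{3(1+3u^2)^2}>0 .
$$
Different values of $\kappa$ give non-congruent surfaces.
\end{theorem}
\begin{proof}
We have $\la y_u,iy\ra=0$ and $\la y_v,iy\ra=-u$. So the horizontal lifts of $\partial_u$ and $\partial_v$ are $y_u$ and $Y=y_v-iuy$. They are orthogonal, $\omega(y_u,Y)=-1/2$, and the induced metric is
$$
G\Big(\frac{3\,du^2}{P}+dv^2\Big),\qquad G=\frac{1+3u^2}2 .
$$
This gives the formula for $C^2$. The metric is complete, because $G/P$ is bounded below by a positive multiple of $1/(1+u^2)$. The four components of $y$ are linearly independent over $\mathbb{C}$, so $x_\kappa$ is full.

By \eqref{hopf}, the mean curvature vector is given by
\begin{equation}\label{lap}
2G(H+y)=\tfrac13\big(Py_{uu}+\tfrac12P_uy_u\big)+(\partial_v-iu)^2y .
\end{equation}
To evaluate this, let a dot denote $\sqrt P\,d/du$ and put $R^2=(3+u^2)/2$. Then $R^2\dot\vartheta=\sqrt{3\kappa}/2$ is constant, and
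$$
R\ddot R+R^2\dot\vartheta^2=\frac{3(P+\kappa)}{2(3+u^2)}+\frac{uP_u}4=(1+6u^2)R^2 .
$$
Hence $\ddot\gamma=(1+6u^2)\gamma$, and the $\mathbb{C}^{1,1}$-component of the right side of \eqref{lap} is $\frac23G\gamma$. Since
$$
(\partial_v-iu)^2(uf+if_v)=-u(3+u^2)f-i(1+3u^2)f_v ,
$$
its $\mathbb{C}^2$-component is $G(\frac23uf-2if_v)$. Therefore
$$
H=-\tfrac23y-\tfrac43(if_v,0),\qquad H_u=-\tfrac23y_u,\qquad (\partial_v-iu)H=-2Y-\tfrac43iuy .
$$
By \eqref{hopf}, $H$ is parallel, and its shape operator has eigenvalues $2/3$ and $2$. So $|H|^2=4/3$. The same formulas show that $JH$ is normal exactly on the curve $u=0$. There $C^2=1-\kappa/3$, so $\kappa$ is a congruence invariant.
\end{proof}

\begin{remark}
The relation $\rho=-\frac34|H|^2$ is the one found by Kenmotsu \cite{ken2} for the surfaces in $\mathbb{C}H^2$ that are not totally real. The surfaces $x_\kappa$ are not compact. We do not know whether a closed parallel mean curvature surface of positive genus that is full in $\mathbb{C}P^3$ or $\mathbb{C}H^3$ must be totally real, since $\Theta$ vanishes identically there. If it is totally real, Theorem 3.2 describes it.
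\end{remark}

\end{document}
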